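\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Critical Dirac equations with negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical Dirac equation with a negative potential has a nontrivial solution, and one of least energy, on every closed spin manifold of dimension $n\geq3$. This is the regime in which all solutions may lie above the energy of a bubble. For constant potentials it answers, for negative values of the parameter, a question of Bartsch and Xu. If $n\geq4$, we also show that solutions of bounded energy form a compact set and that there are solutions of arbitrarily large energy. The proofs do not rely on a classification of the Euclidean solutions.
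\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $M$ be a closed connected Riemannian spin manifold of dimension $n\geq3$, with Dirac operator $\cD$. The subject of this paper is the equation
\begin{equation}\label{eq}
\cD\psi=V\psi+|\psi|^{2^\sharp-2}\psi\qquad\text{on }M,\qquad 2^\sharp=\frac{2n}{n-1},
\end{equation}
where $V$ is a smooth Hermitian endomorphism of the spinor bundle. We call $V$ \emph{negative} if it is negative definite at every point. The main example is a constant $V=\mu<0$. By a solution we mean a distributional solution in $L^{2^\sharp}$. Solutions are of class $C^1$, and we refer to $\int_M|\psi|^{2^\sharp}$ as their \emph{energy}.

Compactness is lost in \eqref{eq} through \emph{bubbles}, that is, solutions of $\cD\psi=|\psi|^{2^\sharp-2}\psi$ on $\R^n$. Their decay was determined by Borrelli and Frank \cite{BF}. The least energy of a bubble is
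$$
E_*=(n/2)^n|\Sph^n|,
$$
and the bubbles with this energy are classified \cite{BMW}. The remaining ones, the excited states, are not classified for $n\geq3$, and the set of their energies is unknown; see \cite{Xu}. The usual variational methods therefore stop at the energy $E_*$.

For negative $V$ there need not be any solution below this threshold. Our first result says that solutions nevertheless always exist.

\begin{thm}\label{thm1}
Let $n\geq3$ and let $V$ be negative. Then \eqref{eq} has a nontrivial solution. Moreover, the infimum of the energy over all nontrivial solutions is attained.
\end{thm}

There is no assumption on the topology, the metric, the spin structure or the size of $V$, and $\cD-V$ may have a kernel. In dimensions $n\geq4$ we can say more.

\begin{thm}\label{thm2}
Let $n\geq4$ and let $V$ be negative. For every $E$, the solutions of \eqref{eq} with energy at most $E$ form a compact subset of $C^1$. The set of energies of all solutions is unbounded.
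\end{thm}

Positive constants $V$ were treated by Bartsch and Xu \cite[Corollary 2.3]{BX}. Since a conformal change of the metric turns a scalar potential without zeros into $\pm1$, we arrive at the following statement.

\begin{corollary}
If $n\geq3$ and $V$ is a smooth real function without zeros, then \eqref{eq} has a least energy solution. In particular, this holds for every constant $V=\mu\neq0$.
\end{corollary}

Three cases are not settled here: the spinorial Yamabe equation $V=0$, the dimension $n=2$, and multiplicity for $n=3$. The sign of $V$ enters only through Proposition \ref{apriori}, which is false for $V=0$ on the round sphere.

\subsection{Motivation: the spinorial Br\'ezis--Nirenberg problem}

Equation \eqref{eq} with $V=\mu$ is one of the motivations of \cite{BF}. Isobe \cite{Is} described its Palais--Smale sequences and found a solution when $n\geq4$ and $\mu>0$ is not an eigenvalue of $\cD$. Bartsch and Xu \cite{BX} covered all $\mu>0$ and $n\geq2$. For $\mu\leq0$ they obtained solutions when $\cD$ has an eigenvalue in $(\mu,\mu+(E_*/|M|)^{1/n})$, and they posed the existence of a least energy solution for $\mu\leq0$ as an open problem \cite[Remark 2.2(c)]{BX}. For the state of the case $\mu=0$ we refer to \cite{Am,WX}.

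These existence results rest on pushing a variational level below the threshold, which a positive $\mu$ helps to do. A negative $\mu$ has the opposite effect. For instance, on $\Sph^n$ with $-n/2<\mu<0$ we have $(\cD-\mu)^{-1}<\cD^{-1}$, and the sharp inequality \eqref{sharp} below, transferred to the sphere, shows that \emph{every} nontrivial solution has energy greater than $E_*$. Neither minimization nor a Ljusternik--Schnirelmann argument based on concentration being unfavorable is available in this regime.

\subsection{The scalar analogue and the method}

The corresponding scalar question is that of Bahri and Brezis \cite{BB}: does $-\Delta u+hu=u^{(n+2)/(n-2)}$ have a positive solution whenever $-\Delta+h$ is coercive? They answered it for $n\leq5$ with the barycenter method of Bahri and Coron \cite{BC}, and Chen and Ma \cite{CM} have recently answered it in all dimensions. The barycenter method depends on the fact that all positive bubbles have the same energy, so that compactness can fail only at integer multiples of one number. Spinors have no positivity, and we know nothing of this kind about their energies.

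We keep from \cite{BC} the idea of testing with a large number $k$ of bubbles, and combine it with three ingredients.

First, we place the bubbles on curves. This is suggested by the rings of bubbles constructed on the sphere for scalar equations in \cite{CWY,VW}. Such chains can be moved from infinite concentration to below the level of $k$ bubbles across a barrier whose height tends to zero as $k\to\infty$.

Second, this family is topologically essential when $k$ is a power of two. The count behind this fact is the Borsuk--Ulam argument on binary trees from \cite{Gr,Me}; see also \cite{BZ}.

Third, in place of a classification of bubbles we perturb the functional by a term which rewards concentration. A local Pohozaev identity, used at an intermediate radius as in Devillanova and Solimini \cite{DS}, shows that the perturbation creates no new critical points. A flow which decreases the original and the perturbed functional at the same time then keeps concentrated spinors concentrated, whatever bubbles they contain.

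\subsection{Outline of the paper}

Section \ref{sec:dual} introduces the dual functional and its perturbation. The a priori bound is proved in Section \ref{sec:bound}. The chains of bubbles are constructed in Section \ref{sec:chains}, and their linking property is the content of Section \ref{sec:link}. In Section \ref{sec:proof} we prove Theorems \ref{thm1} and \ref{thm2}.

\section{A dual functional}\label{sec:dual}

From now on $V$ is negative. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, so that $\langle Y\cdot\psi,\psi\rangle=0$ for tangent vectors $Y$. We set
$$
q=\frac{2n}{n+1},\qquad p=2^\sharp-1=\frac1{q-1},\qquad A=\cD-V,\qquad \fb=\frac{E_*}{2n}.
$$
Let $\Pi$ be the orthogonal projection onto $\ker A$. Let $G$ be the inverse of $A$ on $(\ker A)^\perp$, with $G\Pi=0$.

The operator $G$ is pseudodifferential of order $-1$. It is bounded from $L^q$ to $W^{1,q}\subset L^{2^\sharp}$ and compact on $L^1$. Up to $O(d(x,z)^{2-n})$, its kernel is a constant times $d(x,z)^{1-n}$ times parallel transport followed by Clifford multiplication with a unit vector. Hence, for a fixed smooth spinor $\xi$,
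\begin{equation}\label{green}
|G(x,z)|\leq Cd(x,z)^{1-n},\qquad |\langle\xi(x),G(x,z)\xi(z)\rangle|\leq Cd(x,z)^{2-n}.
\end{equation}

We use the sharp inequality
\begin{equation}\label{sharp}
\int_{\R^n}\langle f,\cD^{-1}f\rangle\leq E_*^{-1/n}\|f\|_q^2,
\end{equation}
which is Hijazi's inequality \cite{Hi} for the conformal class of the sphere, in the variational form given in \cite{Am}. By normal coordinates and the Hardy--Littlewood--Sobolev inequality it implies
\begin{equation}\label{local}
\int_M\langle f,Gf\rangle\leq(E_*^{-1/n}+Cr)\|f\|_q^2
\qquad\text{if }\operatorname{diam}\operatorname{supp}f\leq r\text{ and }r\text{ is small}.
\end{equation}

As in \cite{Is} we work with the dual functional
$$
J(f)=\frac1q\int_M|f|^q-\frac12\int_M\langle f,Gf\rangle
\qquad\text{on }X=\{f\in L^q:\ \Pi f=0\}.
$$
Its critical points correspond to the solutions of \eqref{eq} through $f=|\psi|^{2^\sharp-2}\psi$, and the energy is $\|f\|_q^q$.

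For $0<R\leq\infty$ and $0\leq t\leq t_0:=1/(2n)$ we define
$$
\vartheta_R(s)=\int_0^s\min\{\sigma,R\}^{q-1}\,d\sigma,\qquad
\Theta_R(f)=\int_M\vartheta_R(|f|),\qquad J_{t,R}=J+t\Theta_R.
$$
The quantity $\Theta_R$ measures the part of $f$ which is not concentrated beyond the height $R$. Indeed, $\vartheta_R(s)\leq R^{q-1}s$ and
\begin{equation}\label{theta}
\int_{\{|f|\leq R\}}|f|^q+R^{q-1}\int_{\{|f|>R\}}|f|\leq q\Theta_R(f)\leq\|f\|_q^q.
\end{equation}
We will also need the inequality
\begin{equation}\label{sign}
s\vartheta_R'(s)\leq q\vartheta_R(s).
\end{equation}

Put $\Phi(s)=s^q/q+t\vartheta_R(s)$ and $N(f)=\Phi'(|f|)f/|f|$. Then
\begin{equation}\label{grad}
\|J_{t,R}'(f)\|=\min_{\phi\in\ker A}\|N(f)-Gf-\phi\|_{2^\sharp}.
\end{equation}
If $f\neq0$ is a critical point of $J_{t,R}$, then $\psi=N(f)$ satisfies
\begin{equation}\label{crit}
A\psi=f,\qquad 2^{-p}|\psi|^p\leq|f|\leq|\psi|^p,\qquad\|f\|_q\geq c>0.
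\end{equation}
The last bound follows from $\|f\|_q^q\leq\int\langle f,Gf\rangle\leq C\|f\|_q^2$.

Let $\cK$ be the set of nonzero critical points of $J$, and let
$$
\cK'=\{(1+t)^{(n+1)/2}f:\ f\in\cK,\ 0\leq t\leq t_0\}.
$$
If $|f|\leq R$, then $N(f)=(1+t)|f|^{q-2}f$. By homogeneity we obtain:
\begin{equation}\label{rescale}
\text{a nonzero critical point of }J_{t,R}\text{ with }\|f\|_\infty\leq R\text{ belongs to }\cK'.
\end{equation}
This includes the case $R=\infty$.

\begin{lemma}\label{limit}
Let $t_j\to t$, $R_j\to R\in(0,\infty]$ and $\|J_{t_j,R_j}'(f_j)\|\to0$. Assume either that $\|f_j\|_q$ is bounded, or that $R=\infty$ and $\Theta_{R_j}(f_j)$ is bounded. Then a subsequence of $(f_j)$ converges in $L^1$ and almost everywhere to a critical point of $J_{t,R}$.
\end{lemma}

\begin{proof}
In both cases $f_j$ is the sum of a bounded sequence in $L^q$ and a null sequence in $L^1$; see \eqref{theta}. By \eqref{grad}, $N_j(f_j)=Gf_j+\phi_j+o(1)$ with $\phi_j\in\ker A$. The left side is bounded in $L^1$, and hence so is $\phi_j$. As $G$ is compact on $L^1$, a subsequence of $N_j(f_j)$ converges in $L^1$ and almost everywhere.

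The maps $N_j^{-1}$ converge locally uniformly, so $f_j\to f$ almost everywhere. The convergence holds in $L^1$ by uniform integrability, and $f\in L^q$ by Fatou's lemma. In the limit, $\Pi f=0$ and $N(f)-Gf\in\ker A$.
\end{proof}

The next lemma is a form of Lions' concentration-compactness principle \cite{Li}.

\begin{lemma}\label{cc}
Let $f_j\rightharpoonup f$ in $L^q$ and $|f_j|^q\rightharpoonup\nu$ as measures. If every atom of $\nu$ has mass at most $E_*$, then
$$
\limsup_{j\to\infty}\int_M\langle f_j,Gf_j\rangle\leq\int_M\langle f,Gf\rangle+\nu(M)-\|f\|_q^q.
$$
\end{lemma}

\begin{proof}
Let $w_j=f_j-f$. We may assume that $|w_j|^q\rightharpoonup\tilde\nu$. By Minkowski's inequality on small balls, $\tilde\nu$ and $\nu$ have the same atoms.

Divide $M$ into finitely many cells $\Omega_a$ of diameter at most $r$ with $\tilde\nu(\partial\Omega_a)=0$. The terms of $\int\langle w_j,Gw_j\rangle$ coming from two different cells tend to zero. Indeed, $w_j$ has little mass near the boundaries of the cells, and away from the boundaries the kernel is bounded and defines a compact operator. Thus, by \eqref{local},
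$$
\limsup\int_M\langle w_j,Gw_j\rangle\leq(E_*^{-1/n}+Cr)\sum_a\tilde\nu(\Omega_a)^{1+1/n}.
$$
As $r\to0$, the right side tends to $E_*^{-1/n}\sum_x\nu(\{x\})^{1+1/n}\leq\sum_x\nu(\{x\})$. The last sum is at most $\nu(M)-\|f\|_q^q$, because $\nu\geq|f|^q$. Finally, $\int\langle f,Gw_j\rangle\to0$.
\end{proof}

\section{Boundedness of critical points}\label{sec:bound}

The goal of this section is the following estimate, which is uniform in $t$ and $R$.

\begin{proposition}\label{apriori}
For every $L$ there are constants $c_L,C_L>0$ such that every critical point $f\neq0$ of any $J_{t,R}$ with $\|f\|_q\leq L$ satisfies
$$
\text{\rm(a)}\quad\|f\|_\infty\leq C_L\quad\text{if }n\geq4,\qquad\qquad
\text{\rm(b)}\quad\|f\|_1\geq c_L\quad\text{if }n\geq3.
$$
\end{proposition}

We begin with a local version of \cite[Proposition 3.1]{BF}.

\begin{lemma}\label{epsreg}
There are $\eta,r_0,C>0$ with the following property. If $r\leq r_0$, $|A\psi|\leq|\psi|^p$ on a ball $B_{2r}$ and $\int_{B_{2r}}|\psi|^{2^\sharp}\leq\eta$, then
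$$
\sup_{B_r}|\psi|^2+r^{1-n}\int_{B_r}\big(|\psi||\nabla\psi|+|\psi|^{2^\sharp}\big)\leq C\Big(r^{-n}\int_{B_{2r}}|\psi|\Big)^2.
$$
\end{lemma}

\begin{proof}
After rescaling to $r=1$ we have $\cD\psi=W\psi$ with a matrix $W$ that is small in $L^n$. For any fixed finite set of exponents $s\in(1,n)$, multiplication by $W$ is then a small perturbation of $\cD:W^{1,s}\to L^s$. Applying this to $\psi$ times cutoff functions, we obtain in finitely many steps a universal interior bound for $\psi$ in $L^{2np}$. So $\cD\psi$ is bounded in $L^{2n}$, and $\psi$ and $W$ are bounded on $B_{3/2}$ by universal constants. The assertion is now the interior estimate for a linear elliptic system with bounded potential.
\end{proof}

In particular, every $\psi\in L^{2^\sharp}(M)$ with $|A\psi|\leq|\psi|^p$ is bounded.

Next comes a conservation law. Let $f$ be a critical point of $J_{t,R}$ and let $\psi=N(f)$. Since $\psi$ is bounded and $N^{-1}$ is locally Lipschitz, $\psi\in W^{2,s}$ for all finite $s$. In an orthonormal frame, set
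$$
T_{ab}=\langle e_a\cdot\nabla_b\psi,\psi\rangle-\big(2\Phi(|f|)-|f|\Phi'(|f|)\big)\delta_{ab}.
$$

\begin{lemma}\label{stress}
We have $\sum_a\nabla_aT_{ab}=\langle(\nabla_bV)\psi,\psi\rangle$ and $\tr T\leq\langle V\psi,\psi\rangle$.
\end{lemma}

\begin{proof}
Commuting $\cD$ with $\nabla_b$ produces a multiple of $\operatorname{Ric}(e_b)\cdot\psi$, which is orthogonal to $\psi$. Therefore
\begin{align*}
\sum_a\nabla_a\langle e_a\cdot\nabla_b\psi,\psi\rangle
&=\langle\nabla_b\cD\psi,\psi\rangle-\langle\nabla_b\psi,\cD\psi\rangle\\
&=\langle(\nabla_bV)\psi,\psi\rangle+\nabla_b\langle f,\psi\rangle-2\langle f,\nabla_b\psi\rangle.
\end{align*}
With $s=|f|$ we have $\langle f,\psi\rangle=s\Phi'(s)$ and, by Legendre duality, $\langle f,\nabla_b\psi\rangle=\nabla_b(s\Phi'(s)-\Phi(s))$. This gives the first claim. Moreover,
$$
\tr T-\langle V\psi,\psi\rangle=(n+1)s\Phi'(s)-2n\Phi(s)=(n+1)\,t\,\big(s\vartheta_R'(s)-q\vartheta_R(s)\big),
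$$
which is nonpositive by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Suppose that there is a sequence of nonzero critical points $f_j$ of $J_{t_j,R_j}$, with $\|f_j\|_q\leq L$, such that either (a) $n\geq4$ and $\|f_j\|_\infty\to\infty$, or (b) $\|f_j\|_1\to0$. We pass to subsequences freely and mostly omit the index $j$. The constants $c$ and $C$ depend neither on $j$ nor on the number $H$ introduced below.

\emph{Step 1. Separating the bounded part.} The spinors $\psi_j=Gf_j+\Pi\psi_j$ are bounded in $W^{1,q}$. Hence they converge in $L^p$ and almost everywhere to some $\psi_\infty$ with $|A\psi_\infty|\leq|\psi_\infty|^p$. This limit is bounded, and it vanishes in case (b).

Let $I$ be the integral operator with kernel $d(x,z)^{1-n}$. For $H>2\|\psi_\infty\|_\infty$, dominated convergence and \eqref{green} give
$$
\limsup\big\|G(f_j1_{\{|\psi_j|\leq H\}})+\Pi\psi_j\big\|_\infty\leq C\big(\|\psi_\infty\|_\infty^p+\|\psi_\infty\|_\infty\big).
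$$
We can thus fix $H$ such that, for large $j$,
\begin{equation}\label{split}
|\psi|\leq H/2+CI\big(|f|1_{\{|\psi|>H\}}\big).
\end{equation}
In case (b) every $H>0$ will do. Define
$$
m=\int_{\{|\psi|>H\}}|f|,\qquad\eps=m^{2/(n-1)}.
$$
Then $m\to0$, by the convergence in $L^p$. Also $m>0$ for large $j$. This is clear in case (a). In case (b), $m=0$ along a subsequence would give $\|f_j\|_q\to0$, contrary to \eqref{crit}.

\emph{Step 2. There is mass at height $1/m$.} By \eqref{split} and the weak type bound for $I$,
$$
|\{|\psi|>\lambda\}|\leq C(m/\lambda)^{n/(n-1)}\qquad\text{for }\lambda\geq H.
$$
Since $p-\frac n{n-1}=\frac1{n-1}$, we obtain for $\kappa>0$
$$
\int_{\{H<|\psi|\leq\kappa/m\}}|f|\leq C\kappa^{1/(n-1)}m,\qquad
\int_{\{|\psi|>1/(\kappa m)\}}|f|\leq\kappa m\int_M|\psi|^{2^\sharp}\leq C\kappa m.
$$
For a small fixed $\kappa$, the set $\Omega=\{\kappa/m<|\psi|\leq1/(\kappa m)\}$ therefore satisfies $\int_\Omega|f|\geq m/2$. It follows that
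\begin{equation}\label{mass}
\int_\Omega|\psi|^2\geq cm^{p-1}=c\eps.
\end{equation}

\emph{Step 3. Covering the concentration set.} By \eqref{split}, $\int_{B_{2r}}|\psi|\leq C(Hr^n+mr)$ for every ball. So, whenever $\int_{B_{2r}}|\psi|^{2^\sharp}\leq\eta$, Lemma \ref{epsreg} yields
\begin{equation}\label{good}
\sup_{B_r}|\psi|\leq C(H+mr^{1-n}),\qquad\int_{B_r}|T|\leq C\big(H^2r^{n-1}+(\eps/r)^{n-1}\big).
\end{equation}
Let $\rho_0=(\eps/H)^{1/2}$, and let $\mathcal B$ be the set of all $x$ with $\int_{B(x,2\rho_0)}|\psi|^{2^\sharp}>\eta$. Outside $\mathcal B$ we have $m|\psi|=o(1)$ by \eqref{good}, so that $\Omega\subset\mathcal B$.

The set $\mathcal B$ is covered by a bounded number of balls of radius $\rho=4\rho_0$. As long as two centers are within distance $8\rho$, we discard one of them and multiply $\rho$ by $9$. In this way we find $\rho\leq C\rho_0$ and boundedly many points $x_i$ such that the balls $B(x_i,\rho)$ cover $\mathcal B$ and the balls $B(x_i,4\rho)$ are disjoint.

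\emph{Step 4. The Pohozaev identity.} Fix $i$ and let $Y=\frac12\nabla d(\cdot,x_i)^2$. Let $\chi$ be a fixed cutoff profile in the variable $d(\cdot,x_i)/\rho$, equal to $1$ on $B(x_i,\rho)$ and supported in $B(x_i,2\rho)$. Put $S_{ab}=\nabla_aY_b-\delta_{ab}$.

We test Lemma \ref{stress} with $\chi Y$. The term with $\nabla V$ is $O(\rho)\int\chi|\psi|^2$ and can be absorbed, since $V$ is negative. The support of $\nabla\chi$ is covered by boundedly many balls of radius $\rho_0$ with centers outside $\mathcal B$, so \eqref{good} applies there. We obtain
\begin{equation}\label{poh}
c\int\chi|\psi|^2\leq C\big(H^2\rho_0^{n-1}+(\eps/\rho_0)^{n-1}\big)+\Big|\int\chi\sum_{a,b}T_{ab}S_{ab}\Big|.
\end{equation}

We claim that the last term is $o(\rho^2)$. Note that $\int_M|T|\leq C$, because $\psi$ is bounded in $W^{1,q}$. Push the measures $T\,dx$ and $|\psi|^{2^\sharp}dx$ forward to $B(0,3)\subset\R^n$ by normal coordinates at $x_i$ divided by $\rho$, and pass to weak limits. The limit $T_\infty$ of the first measure is divergence free, by Lemma \ref{stress}. The limit of the second has finitely many atoms of mass at least $\eta$.

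Near any other point we can use \eqref{good} with $r$ a small fixed multiple of $\rho$, and its right side tends to zero. So $T_\infty$ is supported on a finite set. A divergence free measure with finite support vanishes, since the gradient of a test vector field can be prescribed at finitely many points. On the other hand, $\rho^{-2}S$ converges uniformly in the rescaled coordinates to a quadratic polynomial. This proves the claim.

\emph{Step 5. Conclusion.} Summing \eqref{poh} over $i$ and using \eqref{mass}, we get
$$
c\eps\leq C\big(H^2(\eps/H)^{(n-1)/2}+(H\eps)^{(n-1)/2}\big)+o(\eps).
$$
If $n\geq4$, the right side is $o(\eps)$. If $n=3$, it equals $(2CH+o(1))\eps$; we are then in case (b) and may take $H$ as small as we like. In either case we have a contradiction.
\end{proof}

\section{Chains of bubbles}\label{sec:chains}

We first decompose $M$ into curves. Take a smooth triangulation and map its vertices to points in general position in $\R^{n-1}$. Extend this map affinely to each simplex, obtaining a continuous map $\pi:M\to\R^{n-1}$. It has rank $n-1$ on every $n$-simplex. Hence each fiber is a union of boundedly many segments, with uniform bi-Lipschitz parametrizations. This has two consequences for $k$ distinct points $y_1,\dots,y_k$ in one fiber. We write $\delta_i=\min_{j\neq i}d(y_i,y_j)$.
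\begin{enumerate}
\item[(F1)] If all $\delta_i\geq\eps$, then a ball of radius $r$ contains at most $C(1+r/\eps)$ of the points.
\item[(F2)] If $k$ is large, then $\delta_i\leq C/k$ for at least $k/2$ indices $i$.
\end{enumerate}
For (F2), cover the fiber by at most $k/2$ sets of diameter $C/k$. After composing $\pi$ with an affine map, we can also fix a chart inside one simplex, with image the unit ball of $\R^n$, in which $\pi(x',x_n)=x'$.

The real rank of the spinor bundle exceeds $n$, so there is a smooth spinor $\xi$ with $|\xi|\equiv1$. Let
$$
U(r)=n^{(n-1)/2}(1+r^2)^{-n/2},\qquad W(r)=\frac{n}{1+r^2}\,U(r),
$$
so that $U'=-rW$. On $\R^n$, with constant $\xi$, the spinor $W\xi+\nabla U\cdot\xi$ is the dual form of the standard bubble. We shall only use the formulas
$$
(W^2+U'^2)^{q/2}=n^n(1+r^2)^{-n},\qquad UW=n^n(1+r^2)^{-n-1}.
$$
The integrals of these two functions over $\R^n$ are $E_*$ and $E_*/2$.

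For $k\geq2$ and $0<\eps\leq1/k$ let
$$
\cP_\eps=\big\{(y,a)\in M^k\times[\tfrac12,2]^k:\ d(y_i,y_j)\geq30\eps\text{ for }i\neq j\big\}.
$$
We denote by $\partial\cP_\eps$ the subset where some $a_i\in\{\frac12,2\}$ or some $\delta_i=30\eps$. For $(y,a)\in\cP_\eps$ put $d_i=d(\cdot,y_i)$ and
$$
u_i=a_i\eps^{-(n-1)/2}U(d_i/\eps),\qquad w_i=a_i\eps^{-(n+1)/2}W(d_i/\eps).
$$
Instead of adding the bubbles, we take their maximum. Let $u=\max_iu_i$ and $\Omega_i=\{u_i=u\}$, let $w=w_i$ on $\Omega_i$, and define
$$
F_\eps(y,a)=A(u\xi)+(1-\Pi)(w\xi)\in X.
$$

The sets $\Omega_i$ overlap only in null sets. Indeed, $u_i=u_j$ means $\alpha_i(\eps^2+d_i^2)=\alpha_j(\eps^2+d_j^2)$ with $\alpha_i=a_i^{-2/n}$. Almost everywhere on this set the gradients of the two sides agree, so $\alpha_id_i=\alpha_jd_j$ and $\nabla d_i=\nabla d_j$. If $\alpha_i=\alpha_j$, this forces $y_i=y_j$. Otherwise it determines the value of $d_i$.

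By dominated convergence, $F_\eps(y,a)$ is therefore continuous in $(\eps,y,a)$. It is invariant under permutations of the pairs $(y_i,a_i)$.

\begin{lemma}\label{energy}
Let $j(a)=E_*(a^q/q-a^2/2)$. There are $c,C>0$, independent of $k$ and $\eps$, such that for all $(y,a)\in\cP_\eps$ with $\pi(y_1)=\dots=\pi(y_k)$,
$$
J(F_\eps(y,a))\leq\sum_ij(a_i)-c\sum_i(\eps/\delta_i)^n+Ck\eps\log k.
$$
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to a local expression.} Write $F=F_\eps(y,a)=f_0+e$, where
$$
f_0=\nabla u\cdot\xi+w\xi,\qquad e=uA\xi-\Pi(w\xi).
$$
Then $|f_0|^2=|\nabla u|^2+w^2$. Integrating the explicit formulas over each $\Omega_i$, we find
\begin{equation}\label{ints}
\int\big(u+|f_0|+|f_0|^{q-1}\big)\leq Ck\eps^{(n-1)/2},\qquad
\int\big(u^2+u^q+u|f_0|^{q-1}\big)\leq Ck\eps.
\end{equation}
In particular, $|e|\leq C(u+k\eps^{(n-1)/2})$. Since $k\eps^{(n-1)/2}\leq k\eps\leq1$, it follows that
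$$
\int|F|^q\leq\int|f_0|^q+C\int\big(|f_0|^{q-1}|e|+|e|^q\big)\leq\int|f_0|^q+Ck\eps.
$$

Next, $GF=(1-\Pi)(u\xi)+G(w\xi)$ and $\langle\nabla u\cdot\xi,\xi\rangle=0$. Hence
$$
\int\langle F,GF\rangle=\int u^2\langle A\xi,\xi\rangle+2\int\langle w\xi,(1-\Pi)(u\xi)\rangle+\int\langle w\xi,G(w\xi)\rangle.
$$
By \eqref{ints}, the first two terms add up to $2\int uw+O(k\eps)$. For the third one we use the second bound in \eqref{green}. By (F1) and $n\geq3$,
$$
\int d(x,z)^{2-n}w(z)\,dz\leq C\eps^{(3-n)/2}\sum_i\big(1+d_i(x)/\eps\big)^{2-n}\leq C\eps^{(3-n)/2}\log k.
$$
Multiplying by $\int w\leq Ck\eps^{(n-1)/2}$, we see that the third term is $O(k\eps\log k)$. Altogether,
$$
J(F)\leq\sum_i\int_{\Omega_i}\ell_i+Ck\eps\log k,\qquad
\ell_i=\frac{n^n\eps^{-n}}{(1+d_i^2/\eps^2)^n}\Big(\frac{a_i^q}q-\frac{a_i^2}{1+d_i^2/\eps^2}\Big).
$$

\emph{Step 2. The gain from the tails.} In normal coordinates, $\int_M\ell_i=j(a_i)+O(\eps)$. Moreover, $\ell_i\geq c\eps^nd_i^{-2n}$ wherever $d_i\geq3\eps$.

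If $d_i\leq d(y_i,y_j)/10$ at some point, then $u_i/u_j\geq\frac14\,73^{n/2}>1$ there. This has two consequences. First, $\Omega_i\supset B(y_i,3\eps)$, so $\ell_i>0$ outside $\Omega_i$. Second, if $y_j$ is a nearest neighbor of $y_i$, then $\Omega_i$ misses $B(y_j,\delta_i/10)$. Integrating over this ball, we get $\int_{M\setminus\Omega_i}\ell_i\geq c(\eps/\delta_i)^n$, and the lemma follows.
\end{proof}

\begin{corollary}\label{barrier}
There is a $\tau_0>0$ with the following property. Let $0<\tau\leq\tau_0$, let $k$ be large depending on $\tau$, and set $\eps_1=k^{-1-1/(2n)}$. If $\eps\leq\eps_1$, $(y,a)\in\cP_\eps$ and $\pi(y_1)=\dots=\pi(y_k)$, then
$$
J(F_\eps(y,a))\leq k\fb+\tau.
$$
If in addition $(y,a)\in\partial\cP_\eps$ or $\eps=\eps_1$, then $J(F_\eps(y,a))\leq k\fb-2\tau$.
\end{corollary}

\begin{proof}
The function $j$ has its strict maximum $\fb$ at $a=1$, and $k\eps_1\log k\to0$. On $\partial\cP_\eps$, either one of the terms $j(a_i)$ or one of the terms $(\eps/\delta_i)^n$ lowers the bound of Lemma \ref{energy} by a constant independent of $k$. For $\eps=\eps_1$, (F2) gives $\sum_i(\eps/\delta_i)^n\geq ck^{1/2}$.
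\end{proof}

The formulas above also describe the limit $\eps\to0$ for fixed $k$, without any condition on $\pi(y_i)$.
\begin{enumerate}
\item[(L1)] Uniformly on $\cP_\eps$, both $\|F_\eps\|_1$ and the integral of $|F_\eps|^q$ outside the balls of any fixed radius around the $y_i$ tend to zero.
\item[(L2)] Uniformly on sets where the $y_i$ stay apart, $|F_\eps|^q$ converges weakly to the measure with an atom of mass $E_*a_i^q$ at each $y_i$.
\end{enumerate}

\section{A linking property}\label{sec:link}

Let $k=2^l$, and label $k$ points by the words $\omega\in\{\pm1\}^l$, which are the leaves of a binary tree. To each of the $k-1$ words $\alpha$ of length less than $l$ attach a vector $v_\alpha\in\Sph^{n-1}$. In the chart fixed in Section \ref{sec:chains}, put
$$
x_\omega=\sum_{i=1}^l4^{-i}\,\omega_i\,v_{\omega_1\dots\omega_{i-1}}.
$$
These points lie in $B(0,1/3)$ and have mutual distances greater than $4^{-l}$.

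For arbitrary vectors $v_\alpha\in\R^n$, the same formula is a linear isomorphism onto the configurations with $\sum_\omega x_\omega=0$. So the configurations above form a manifold $Z\cong(\Sph^{n-1})^{k-1}$. The automorphism group $P$ of the tree has order $2^{k-1}$. It permutes the leaves, preserves $Z$ and acts freely on it.

The points $\pi(x_\omega)$ all coincide if and only if every $v_\alpha$ is $\pm e_n$. This gives $2^{k-1}$ nondegenerate solutions in $Z$, which therefore form \emph{a single orbit} of $P$.

Let $r=4^{-l}/6$. Choose a smooth $\chi:\R^n\to[0,1]$ which equals $1$ on $B(0,r)$ and is supported in $B(0,2r)$. For $f\in X$ and $x\in Z$ we record local masses and first moments:
$$
\fm(f,x)=\Big(\int\chi(z-x_\omega)|f|^q-E_*,\ \int\chi(z-x_\omega)(z-x_\omega)|f|^q\Big)_\omega\in(\R^{1+n})^k.
$$
The integrals are taken with the Riemannian measure.

\begin{proposition}\label{link}
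Let $k=2^l$ and $0<\eps_1\leq1/k$, and let $\eps_0<\eps_1$ be sufficiently small, depending on $k$. Let $h:X\to X$ be continuous and $\cV\subset X$ open. Assume that every $F=F_{\eps_0}(y,a)$ is fixed by $h$, and that $F\in\cV$ if $\|F\|_q^q<(k+\frac1{10})E_*$.

Then there are $\eps\in[\eps_0,\eps_1]$, $(y,a)\in\cP_\eps$ and $x\in Z$ such that $g=h(F_\eps(y,a))$ satisfies
$$
\pi(y_1)=\dots=\pi(y_k),\qquad g\in\overline{\cV},\qquad\fm(g,x)=0,
$$
and such that $g\in\partial\cV$, or $(y,a)\in\partial\cP_\eps$, or $\eps=\eps_1$.
\end{proposition}

\begin{proof}
The group $\mathfrak S_k\times P$ acts freely on the triples $(y,a,x)$ with distinct $y_i$. The quotient is a manifold $\mathcal N$ of dimension $(n+1)k+(n-1)(k-1)$. The map
$$
\mathcal S_\eps(y,a,x)=\big(\fm(h(F_\eps(y,a)),x),\ [\pi(y_1),\dots,\pi(y_k)]\big)\in(\R^{1+n})^k\oplus\big((\R^{n-1})^k/\text{diagonal}\big)
$$
is equivariant. It thus defines a continuous section of a vector bundle over $\mathcal N$ whose rank is $\dim\mathcal N$. We consider it on the relatively open subset $\mathcal O$ of $\mathcal N\times[\eps_0,\eps_1]$ where $(y,a)\in\cP_\eps\setminus\partial\cP_\eps$ and $h(F_\eps(y,a))\in\cV$.

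Suppose that the conclusion fails. Then the zero set in $\mathcal O$ is compact and does not meet $\eps=\eps_1$. By homotopy invariance, the mod $2$ Euler number of $\mathcal S_{\eps_0}$ on the slice $\eps=\eps_0$ of $\mathcal O$ vanishes. We show that it equals $1$.

At a zero of $\mathcal S_{\eps_0}$, each ball $B(x_\omega,2r)$ carries mass at least $E_*$. By (L1), each of the $k$ disjoint closed balls $\overline B(x_\omega,5r/2)$ then contains one of the $y_i$, and hence exactly one. We relabel it $y_\omega$.

The triples with this property form a compact set. On it, by (L2), $\mathcal S_{\eps_0}$ converges uniformly as $\eps_0\to0$ to the section $\mathcal S_0$ in which $\fm$ is replaced by
$$
E_*\big(a_\omega^q\chi(y_\omega-x_\omega)-1,\ a_\omega^q\chi(y_\omega-x_\omega)(y_\omega-x_\omega)\big)_\omega.
$$
This expression vanishes exactly when $y=x$ and all $a_\omega=1$, and there its derivative in $(y,a)$ is invertible. The remaining equations say that the points $\pi(x_\omega)$ coincide. So $\mathcal S_0$ has exactly one zero in $\mathcal N$, and this zero is nondegenerate.

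For small $\eps_0$, all zeros of $\mathcal S_{\eps_0}$ lie in a small ball around it. On this ball $\|F_{\eps_0}\|_q^q<(k+\frac1{10})E_*$, so it is contained in the slice of $\mathcal O$. On its boundary, $\mathcal S_{\eps_0}$ is homotopic to $\mathcal S_0$ through nonvanishing sections. Hence the Euler number is $1$.
\end{proof}

The condition $\fm=0$ gives a lower bound for $J$ on concentrated spinors. Since $q<2$, there is a $\theta_0>0$ such that
\begin{equation}\label{small}
\int_M\langle f,Gf\rangle\leq\|f\|_q^q\qquad\text{if }\|f\|_q^q\leq q\theta_0.
\end{equation}

\begin{lemma}\label{lower}
Given $k=2^l$ and $\tau>0$, the following holds for all large $R$. If $\Theta_R(f)\leq\theta_0$, $\|f\|_q^q\leq(k+\frac1{10})E_*$ and $\fm(f,x)=0$ for some $x\in Z$, then
$$
J(f)\geq\frac1{2n}\|f\|_q^q-\tau\geq k\fb-\tau.
$$
\end{lemma}

\begin{proof}
The second inequality holds because the $k$ cutoff functions have disjoint supports. Suppose that the first one fails for a sequence $f_j$ with $R_j\to\infty$. We may assume that $f_j\rightharpoonup f$, that $|f_j|^q\rightharpoonup\nu$, and that the configurations converge to $x\in Z$. By \eqref{theta}, $\|f\|_q^q\leq q\theta_0$.

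The measures $\nu_\omega=\chi(\cdot-x_\omega)\nu$ have mass $E_*$ and barycenter $x_\omega$. The rest $\nu-\sum_\omega\nu_\omega$ has mass at most $E_*/10$. If $\nu$ had an atom $z$ of mass greater than $E_*$, then $\nu_\omega(\{z\})\geq\frac9{10}E_*$ for some $\omega$. The barycenter condition would give $\frac9{10}|z-x_\omega|\leq\frac1{10}\cdot2r$. So $\chi(z-x_\omega)=1$ and $\nu(\{z\})\leq E_*$, a contradiction.

Thus Lemma \ref{cc} applies. Together with \eqref{small} it gives $\limsup\int\langle f_j,Gf_j\rangle\leq\nu(M)=\lim\|f_j\|_q^q$. This is impossible, since
$$
J(f_j)-\frac1{2n}\|f_j\|_q^q=\frac12\Big(\|f_j\|_q^q-\int\langle f_j,Gf_j\rangle\Big)<-\tau.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

The compactness in Theorem \ref{thm2} follows from Proposition \ref{apriori}(a) with $t=0$ and elliptic regularity.

If $\cK\neq\emptyset$, take a sequence in $\cK$ whose energy tends to the infimum. By Lemma \ref{limit}, a subsequence converges in $L^1$ to a critical point of $J$. The limit is nonzero by Proposition \ref{apriori}(b), and it has least energy by Fatou's lemma.

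It therefore remains to derive a contradiction from the following hypothesis:
\begin{equation}\tag{H}
\text{either }n=3\text{ and }\cK=\emptyset,\qquad\text{or }n\geq4\text{ and }\cK\text{ is bounded in }L^q.
\end{equation}
The second alternative includes $\cK=\emptyset$. We write
$$
\beta(f)=\min_{0\leq t\leq t_0}\|J_{t,R}'(f)\|.
$$

\emph{Step 1. Consequences of} (H). By Proposition \ref{apriori}(b) there are $\Lambda,\delta>0$ with
\begin{equation}\label{K}
\|f\|_q^q\leq\Lambda\quad\text{and}\quad\|f\|_1\geq4\delta\qquad\text{for all }f\in\cK'.
\end{equation}
We claim the following.
\begin{enumerate}
\item[(i)] For every $L$, if $R$ is large, then all nonzero critical points of $J_{t,R}$ with $\|f\|_q\leq L$ belong to $\cK'$.
\item[(ii)] There is a $\gamma>0$ such that, for all large $R$, we have $\beta(f)\geq\gamma$ whenever $\Theta_R(f)\leq\Lambda+3$ and $\delta\leq\|f\|_1\leq2\delta$.
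\end{enumerate}

For $n\geq4$, (i) follows from Proposition \ref{apriori}(a) and \eqref{rescale}. For $n=3$, consider a sequence of counterexamples with $R_j\to\infty$. By Lemma \ref{limit} and \eqref{rescale}, a subsequence converges in $L^1$ to an element of $\cK'\cup\{0\}=\{0\}$. This contradicts Proposition \ref{apriori}(b).

If (ii) failed, the second alternative in Lemma \ref{limit} would produce $f\in\cK'$ with $\delta\leq\|f\|_1\leq2\delta$, contrary to \eqref{K}. It is important that (ii) involves no bound on $\|f\|_q$, so that $\gamma$ does not depend on the number of bubbles.

\emph{Step 2. Choice of the constants.} Let $C_1=|M|^{1-1/q}$, so that $\|f\|_1\leq C_1\|f\|_q$. By \eqref{theta} we can fix $0<\theta\leq\min\{1,\theta_0/4\}$ such that
\begin{equation}\label{L1}
\Theta_R(f)\leq4\theta\ \text{ and }\ R\geq1\quad\text{imply}\quad\|f\|_1<\delta.
\end{equation}
Next we fix $0<\tau\leq\tau_0$ with
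$$
3\tau<t_0\theta,\qquad3\tau<\frac{\gamma\delta}{2C_1},\qquad\tau<\frac{\fb}{20}.
$$
Then we take a power of two $k$ for which Corollary \ref{barrier} holds, and set $b=k\fb$. Finally, we take a finite $R\geq1$ so large that Lemma \ref{lower}, claim (ii), and claim (i) with $L^q=4n(b+2\tau)$ all hold. We drop $R$ from the notation.

\emph{Step 3. A gradient bound.} Consider the sets
\begin{align*}
\cA&=\{|J-b|\leq\tau,\ \Theta\geq2\theta\}\cap\big(\{\Theta\geq\Lambda+2\}\cup\{\|f\|_1\leq2\delta\}\big),\\
\cA'&=\{|J-b|\leq2\tau,\ \Theta\geq\theta\}\cap\big(\{\Theta\geq\Lambda+1\}\cup\{\|f\|_1\leq3\delta\}\big).
\end{align*}
We claim that $\beta\geq\beta_0$ on $\cA'$ for some $\beta_0>0$.

Otherwise there are $f_j\in\cA'$ and $t_j\to t$ with $J_{t_j}'(f_j)\to0$. Since
$$
J(f)-\tfrac12J_t'(f)f=\frac1{2n}\|f\|_q^q-\frac t2\int|f|\vartheta'(|f|)\geq\frac1{4n}\|f\|_q^q,
$$
we have $\limsup\|f_j\|_q\leq L$. By Lemma \ref{limit}, a subsequence converges in $L^1$ to a critical point $f$ of $J_t$ with $\|f\|_q\leq L$.

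The functional $\Theta$ is continuous in $L^1$, so $\Theta(f)\geq\theta$ and $f\neq0$. By (i), \eqref{K} and \eqref{theta}, we get $\Theta(f)\leq\Lambda$ and $\|f\|_1\geq4\delta$. This is incompatible with the last condition in the definition of $\cA'$.

\emph{Step 4. The flow.} The functionals $J_t'(f)$, $0\leq t\leq t_0$, form a segment in $X^*$ at distance $\beta(f)$ from the origin. By the separation theorem and a partition of unity, there is a locally Lipschitz vector field $v$ on $\{\beta>0\}$ with
$$
\|v(f)\|_q\leq1,\qquad J_t'(f)v(f)\leq-\beta(f)/2\quad\text{for all }t\in[0,t_0].
$$
Using cutoff functions of $J$, $\Theta$ and $\|\cdot\|_1$, choose a locally Lipschitz $\zeta:X\to[0,1]$ which equals $1$ on $\cA$ and is supported in $\cA'$. Let $h$ be the flow of $\zeta v$ at time $5\tau/\beta_0$. We claim:
\begin{equation}\label{avoid}
\text{if }J(f)\leq b+\tau\text{ and }J(h(f))\geq b-\tau,\text{ then }\Theta(h(f))\neq4\theta.
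\end{equation}

Along such a trajectory $J$ stays in $[b-\tau,b+\tau]$. Since $J+t_0\Theta$ is nonincreasing as well, $\Theta$ can increase by at most $2\tau/t_0<\theta$ on any time interval. The trajectory cannot remain in $\cA$, because $J$ would then drop by at least $5\tau/2$. So at some time one of the following two cases occurs.

In the first case, $\Theta<2\theta$ at that time. Then $\Theta(h(f))<3\theta$.

In the second case, $\Theta<\Lambda+2$ and $\|\cdot\|_1>2\delta$ at that time. From then on $\Theta<\Lambda+3$. If $\Theta(h(f))=4\theta$, then by \eqref{L1} the trajectory must afterwards cross the region $\delta\leq\|\cdot\|_1\leq2\delta$. Its speed is at most $\zeta$, so the time integral of $\zeta$ over the crossing is at least $\delta/C_1$. By (ii), $J$ drops by at least $\gamma\delta/(2C_1)>3\tau$, which is impossible. This proves \eqref{avoid}.

\emph{Step 5. Conclusion.} Let
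$$
\cV=\big\{f\in X:\ \|f\|_q^q<(k+\tfrac1{10})E_*,\ \Theta(f)<4\theta\big\},
$$
and let $\eps_1$ be as in Corollary \ref{barrier}. By (L1) we can take $\eps_0$ so small that Proposition \ref{link} applies and that
$$
\Theta(F_{\eps_0}(y,a))\leq R^{q-1}\|F_{\eps_0}(y,a)\|_1<\theta\qquad\text{on }\cP_{\eps_0}.
$$
These spinors lie outside $\cA'$ and are therefore fixed by $h$. So the hypotheses of Proposition \ref{link} are satisfied. Let $\eps$, $(y,a)$, $x$ and $g=h(F_\eps(y,a))$ be given by that proposition.

By Lemma \ref{lower} and Corollary \ref{barrier},
$$
b-\tau\leq J(g)\leq J(F_\eps(y,a))\leq b+\tau.
$$
The second part of Corollary \ref{barrier} now excludes $(y,a)\in\partial\cP_\eps$ and $\eps=\eps_1$. Hence $g\in\partial\cV$. By \eqref{avoid} we have $\Theta(g)\neq4\theta$, so $\|g\|_q^q=(k+\frac1{10})E_*$. But then Lemma \ref{lower} gives
$$
J(g)\geq b+\frac{\fb}{10}-\tau>b+\tau.
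$$
This contradiction shows that (H) is false, and completes the proof of both theorems. \qed

\begin{thebibliography}{99}

\bibitem{Am} {\sc B.~Ammann}, {\em The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom., 17 (2009), pp.~429--479.

\bibitem{BB} {\sc A.~Bahri and H.~Brezis}, {\em Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, in Topics in Geometry, Birkh\"auser, Boston, 1996, pp.~1--100.

\bibitem{BC} {\sc A.~Bahri and J.-M. Coron}, {\em On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math., 41 (1988), pp.~253--294.

\bibitem{BX} {\sc T.~Bartsch and T.~Xu}, {\em A spinorial analogue of the Brezis--Nirenberg theorem involving the critical Sobolev exponent}, J. Funct. Anal., 280 (2021); arXiv:1810.05548.

\bibitem{BZ} {\sc P.~V.~M. Blagojevi\'c and G.~M. Ziegler}, {\em Convex equipartitions via equivariant obstruction theory}, Israel J. Math., 200 (2014), pp.~49--77.

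\bibitem{BF} {\sc W.~Borrelli and R.~L. Frank}, {\em Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc., 373 (2020), pp.~2045--2070.

\bibitem{BMW} {\sc W.~Borrelli, A.~Malchiodi, and R.~Wu}, {\em Ground state Dirac bubbles and Killing spinors}, Comm. Math. Phys., 383 (2021), pp.~1151--1180.

\bibitem{CM} {\sc H.~Chen and L.~Ma}, {\em Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.

\bibitem{CWY} {\sc W.~Chen, J.~Wei, and S.~Yan}, {\em Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations, 252 (2012), pp.~2425--2447.

\bibitem{DS} {\sc G.~Devillanova and S.~Solimini}, {\em Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations, 7 (2002), pp.~1257--1280.

\bibitem{Gr} {\sc M.~Gromov}, {\em Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal., 13 (2003), pp.~178--215.

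\bibitem{Hi} {\sc O.~Hijazi}, {\em A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys., 104 (1986), pp.~151--162.

\bibitem{Is} {\sc T.~Isobe}, {\em Nonlinear Dirac equations with critical nonlinearities on compact Spin manifolds}, J. Funct. Anal., 260 (2011), pp.~253--307.

\bibitem{Li} {\sc P.-L. Lions}, {\em The concentration-compactness principle in the calculus of variations. The limit case, I and II}, Rev. Mat. Iberoamericana, 1 (1985).

\bibitem{Me} {\sc Y.~Memarian}, {\em On Gromov's waist of the sphere theorem}, J. Topol. Anal., 3 (2011), pp.~7--36.

\bibitem{VW} {\sc J.~V\'etois and S.~Wang}, {\em Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four}, Adv. Nonlinear Anal., 8 (2019), pp.~715--724.

\bibitem{WX} {\sc J.~Wei and T.~Xu}, {\em Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation}, arXiv:2611.38828.

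\bibitem{Xu} {\sc T.~Xu}, {\em Energy gaps for critical Dirac equations on spheres}, arXiv:2611.16355.

\end{thebibliography}

\end{document}
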